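\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\supp}{supp}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{kor}[prop]{Corollary}

\title{Adiabatic limits and holonomy across singular fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a fibre bundle over the circle, the formula of Witten, Bismut--Freed and
Cheeger identifies the holonomy of the determinant line bundle with an
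adiabatic limit of $\eta$-invariants. A manifold need not fibre over the
circle, but it always admits Morse functions.

We prove the formula for every circle valued Morse function on a closed spin
manifold of odd dimension at least three, with arbitrary metric and twisting
bundle. The determinant line bundle extends canonically over the critical
values, and the critical points contribute no correction term. If the fibre
operators are invertible, then the formula holds in $\R$.

Over a base of any dimension we show that invertibility on the fibres implies
the existence of the real valued adiabatic limit, for a class of maps which
contains the generic ones when the fibre dimension is large enough. Both
results rest on a reflection symmetry of the Hessian, which forces a spectral
gap at all scales near the critical set.
\end{abstract}

\tableofcontents

\section{Families with singular fibres}

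\subsection{Admissible maps}\label{adm}

In this subsection we introduce the maps which take the place of fibre bundles.

Let $(M,g)$ be a closed Riemannian spin manifold of dimension $n$, and let $V$
be a hermitian vector bundle with metric connection over $M$. Let $(B,g^B)$ be
a closed Riemannian manifold of dimension $b\ge1$, and put $m:=n-b$. We
consider a smooth map $f:M\to B$ with critical set $\Sigma$. Near a point where
$df$ has corank one there are coordinates $(u,x)\in\R^{b-1}\times\R^{m+1}$ on
$M$, and coordinates on $B$, such that
\begin{equation}\label{local}
f(u,x)=(u,h(u,x))\ ,\qquad \Sigma=\{\partial_xh=0\}\ .
\end{equation}

\begin{ddd}
The map $f$ is admissible if at every point of $\Sigma$
\begin{enumerate}
\item $df$ has corank one,
\item the map $\partial_xh:\R^n\to\R^{m+1}$ is a submersion,
\item the Hessian $\partial_x^2h$ is definite on some two-dimensional subspace.
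\end{enumerate}
\end{ddd}

These conditions do not depend on the coordinates. The third one holds as soon
as the Hessian has rank at least three. For $b=1$ and $n\ge3$ the admissible
maps are exactly the Morse functions. For larger $b$ they may have cusps,
umbilics and arbitrarily degenerate singularities.

Corank two is a condition of codimension $2(m+2)$ in $M$. A Hessian of rank at
most two is a condition of codimension $m(m-1)/2$ in $\Sigma$, and
$\dim\Sigma=b-1$. By Thom's transversality theorem a generic map is therefore
admissible if
$$b\le\min\{m+3,\ m(m-1)/2\}\ .$$
We impose no condition on $g$ or $V$ near $\Sigma$.

\subsection{Dirac operators}\label{dirac}

All Dirac operators are twisted by $V$ and act on spinor valued half densities,
so that the $L^2$-norm does not depend on the volume form. For a Dirac operator
$D$ on a closed odd-dimensional manifold we put
$$\xi(D):=\frac{\eta(D)+\dim\ker D}{2}\ ,\qquad \tau(D):=\exp(2\pi\ii\,\xi(D))\ .$$
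We use the following known facts.
\begin{enumerate}
\item[(A)] Along a path of metrics, $\xi$ changes modulo $\Z$ by the integral
of the local index form $\hat A\,\ch(\nabla^V)$ over the cylinder. This holds
in $\R$ if the dimension of the kernel is constant along the path \cite{aps}.
\item[(B)] If the metric is divided by $N^2$, where $N$ is a positive function,
then $D$ becomes $N^{1/2}DN^{1/2}$. The invariant $\xi$ does not change, by (A)
and the conformal invariance of the Pontrjagin forms.
\item[(C)] In odd dimensions $\tr\,[De^{-vD^2}](z,z)=O(v^{1/2})$ as $v\to0$ at
every point $z$ (\cite{bf2}, Thm.~2.4).
\end{enumerate}

The function
$$\rho:=|\Lambda^b df|$$
is comparable to the distance from $\Sigma$. For $y\in B$ let
$F_y:=f^{-1}(y)\setminus\Sigma$. This manifold has a trivial normal bundle, so
it carries a spin structure and a Dirac operator $D_y$. We define
\begin{equation}\label{kernel}
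\ker D_y:=\Big\{\psi\ \Big|\ D_y\psi=0\ ,\ \int_{F_y}\rho^{-1}|\psi|^2<\infty\Big\}\ .
\end{equation}
For a regular value this is the usual kernel. In general it is isomorphic to
the $L^2$-kernel of $\hat D_y:=\rho^{1/2}D_y\rho^{1/2}$. The latter is the Dirac
operator of the complete metric $\rho^{-2}g$ on $F_y$, and it is therefore
essentially selfadjoint.

\subsection{The adiabatic limit}

Let $D_\epsilon$ be the Dirac operator on $M$ for the metric
$$g_\epsilon:=g+\epsilon^{-2}f^*g^B\ .$$
Assume for the moment that $f$ is a submersion and $n$ is odd. Bismut--Cheeger
\cite{bc} showed that $\xi(D_\epsilon)$ converges as $\epsilon\to0$ if the fibre
operators are invertible, and they computed the limit. Dai \cite{dai} studied
kernels of constant dimension. Bunke \cite{bunke} treated families which become
invertible after a perturbation, and used this to study the transgression of
Lott's index gerbe \cite{lott}. Our first result allows singular fibres.

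\begin{theorem}\label{exist}
Let $f$ be admissible, and assume that $\ker D_y=0$ for all $y\in B$. Then
there is $c>0$ such that $D_\epsilon$ has no spectrum in $(-c,c)$ for all small
$\epsilon$. If $n$ is odd, then $\lim_{\epsilon\to0}\xi(D_\epsilon)$ exists in
$\R$.
\end{theorem}

We prove this theorem in Subsection \ref{invert}.

\subsection{The determinant line bundle}\label{det}

Let now $B=S^1=\R/\Z$, let $n\ge3$ be odd, and let $f$ be a Morse function. We
write $t$ for points of $S^1$. The spinors on $F_t$ are the restrictions of the
spinors on $M$, graded by $\gamma:=\ii\,c(\nabla f/|\nabla f|)$. Over the regular
values we have a geometric family in the sense of \cite{bunke}, whose
horizontal distribution is spanned by $\nabla f$. Its determinant line bundle
$$\det(f,V)_t=\Lambda^{\max}\ker D_t^+\otimes(\Lambda^{\max}\ker D_t^-)^*$$
carries the Quillen metric and the Bismut--Freed connection.

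We describe this connection using perturbations in the manner of
Melrose--Piazza \cite{mp}. A \emph{perturbation} is a family $Q=(Q_t)$ of odd
selfadjoint operators which is a finite sum of terms
$\langle\,\cdot\,,u_{|F_t}\rangle\,u'_{|F_t}$. Here $u,u'$ are smooth twisted
spinors with compact support in $M\setminus\Sigma$. We call $Q$ a \emph{taming}
if $D_t+Q_t$ has trivial kernel in the sense of (\ref{kernel}) for all
$t\in S^1$.

Let $Q$ be a taming and $A:=D_t+Q_t$. Over the regular values the inverse of
the determinant of $A^+$ is a nowhere vanishing section of $\det(f,V)$. Let
$e_Q$ be the corresponding unit section. Then (see \cite{bf1}, \cite{bgv},
Ch.~9.7, and \cite{bp})
\begin{equation}\label{etaform}
\nabla e_Q=-2\pi\ii\,\hat\eta_Q\,e_Q\ ,\qquad
\hat\eta_Q:=\frac{dt}{4\pi\ii}\int_0^\infty\Str\big(A\dot Ae^{-vA^2}\big)\,dv\ .
\end{equation}
The dot denotes the derivative with respect to the unitary connection on the
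bundle of fibrewise spinors. The same formula defines $\hat\eta_Q$ for a fibre
bundle over any base. By the curvature formula of \cite{bf2}, $d\hat\eta_Q$ is
then, up to a universal sign, the two form component of the fibre integral of
$\hat A(\nabla^{T^v})\ch(\nabla^V)$.

\begin{lem}\label{ext}
\begin{enumerate}
\item The spaces $\ker D_t$ are finite dimensional, and the index
$k:=\dim\ker D_t^+-\dim\ker D_t^-$ does not depend on $t\in S^1$.
\item If $k=0$, then tamings exist. For two tamings the function $e_Q/e_{Q'}$
extends continuously to $S^1$.
\end{enumerate}
\end{lem}

We prove this lemma in Subsection \ref{extproof}. If $k=0$, then we extend
$\det(f,V)$ to a continuous hermitian line bundle on $S^1$ by declaring the
sections $e_Q$ to be continuous.

For general $k$ we first add to $M$ a constant family $Z\times S^1$ of index
$-k$, for instance with $Z=S^m$ and a suitable twisting bundle. This multiplies
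$\det(f,V)$ by a fixed line. Adding a constant family of index zero does not
change the extension. Hence the extension does not depend on $Z$.

\subsection{The holonomy formula}\label{holo}

The following theorem is our main result.

\begin{theorem}\label{main}
Let $n\ge3$ be odd, and let $f:M\to S^1$ be any Morse function.
\begin{enumerate}
\item The parallel transport of the Bismut--Freed connection extends
continuously across the critical values, and
$$\hol(\det(f,V))=(-1)^k\lim_{\epsilon\to0}\tau(D_\epsilon)\ .$$
\item If $\ker D_t=0$ for all $t\in S^1$, then the form $\hat\eta_0$ is
absolutely integrable, and
$$\lim_{\epsilon\to0}\xi(D_\epsilon)=\int_{S^1}\hat\eta_0\quad\mbox{in }\R\ .$$
\end{enumerate}
\end{theorem}

If $f$ has no critical points, then this is Witten's formula \cite{witten},
proved by Bismut--Freed \cite{bf1}, \cite{bf2} and Cheeger \cite{cheeger}.
Another proof is due to Dai--Freed \cite{df}, and Nelson \cite{nelson} recently
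treated invertible families whose fibres have a boundary. The sign $(-1)^k$ is
already present for a constant family. It disappears if the vertical spin
structure is defined using the bounding spin structure of $S^1$.

Since every manifold admits Morse functions, the theorem turns all
$\rho$-invariants of flat bundles into holonomies.

\begin{kor}
Let $n\ge3$ be odd, and let $V_0,V_1$ be flat unitary bundles of equal rank on
$M$, with twisted Dirac operators $D^{V_0},D^{V_1}$. Then for every Morse
function $f:M\to S^1$
$$\tau(D^{V_0})/\tau(D^{V_1})=\hol\big(\det(f,V_0)\otimes\det(f,V_1)^{-1}\big)\ .$$
\end{kor}

Indeed, the left hand side is independent of the metric by (A), and the two
indices $k$ agree by the index theorem. The corollary applies for example to
lens spaces. Garc\'{\i}a-Etxebarria--Montero \cite{gm} argued on physical
grounds that $\eta$-invariants of manifolds other than mapping tori appear as
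anomalies once the topology of the fibre may change. Theorem \ref{main} is a
precise statement of this kind.

Singular fibres have been studied before in other settings. For holomorphic
families, Bismut--Bost \cite{bb} and Bismut \cite{bismut} determined the
degeneration of the Quillen metric. B\"ar--Dahl \cite{bd} and
Ammann--Dahl--Humbert \cite{adh} control the Dirac spectrum, respectively the
kernel, under surgery by constructing special metrics on the neck. In our
situation the metric is prescribed, and the neck may have negative scalar
curvature. The new ingredient is Proposition \ref{apriori}. It is a uniform
version of the invertibility of the Dirac operator on a double (\cite{bw},
Ch.~9, see also \cite{dahl}), applied to a reflection which preserves the
Hessian.

For $b\ge2$ we prove only the existence of the limit. We do not give a formula
for it in terms of higher $\eta$-forms, and we do not extend the connection of
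the index gerbe across the singular fibres.

\section{The spectral gap}

In this section $f:M\to B$ is admissible. The letters $C,c$ denote positive
constants, and $\asymp$ means equality up to such factors. A tensor is called
bounded in a system of charts if its coefficients are uniformly bounded in
every $C^l$-norm.

\subsection{Bounded geometry}\label{bounded}

We fix a smooth nondecreasing function $\kappa$ on $[0,\infty)$ which is equal
to one on $[0,\frac12]$ and to the identity on $[2,\infty)$. We put
$\rho_r:=r\kappa(\rho/r)$ and $\rho_0:=\rho$, so that $\rho_r\asymp\rho+r$. For
$0<\epsilon\le a\le1$ we define
\begin{equation}\label{G}
r:=\sqrt{\epsilon a}\ ,\qquad
G=G_{\epsilon,a}:=\frac{g}{\rho_r^2}+\frac{f^*g^B}{\epsilon^2\rho_a^2}\ ,\qquad
\mu:=\frac{\epsilon\rho_a}{\rho_r^2}\ .
\end{equation}
The metric $G_{\epsilon,\epsilon}$ is conformal to $g_\epsilon$. The other
values of $a$ will be used in Subsection \ref{cyl}. Since
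$\epsilon\le r\le a$, we have $\mu\le C$ everywhere, and $\mu\asymp1$ where
$\rho\le4r$.

\begin{lem}\label{bg}
The manifolds $(M,G_{\epsilon,a})$ and $(F_y,\rho^{-2}g)$, together with the
bundle $V$, have bounded geometry, uniformly in $\epsilon$, $a$ and $y$.
\end{lem}

\begin{proof}
Outside a fixed neighbourhood of $\Sigma$ it suffices to stretch the base
coordinates of a submersion chart by $\epsilon^{-1}$.

Let $z$ be close to $\Sigma$, and put $\rho_*:=\rho_r(z)$, $\mu_*:=\mu(z)$. We
centre one of finitely many charts (\ref{local}) at $z$. In this chart
\begin{equation}\label{J}
\rho=J\,|\partial_xh|\ ,
\end{equation}
where $J$ is smooth and positive, and the norm is taken in the metric induced
on $\{u=\mathrm{const}\}$. By a bounded linear change of the base coordinates
we arrange that $\partial_uh(z)=0$. Then $dh(z)=O(\rho_*)$.

We first rescale by $(u,x)=\rho_*(\bar u,\bar x)$ and $h=\rho_*^2\bar h$. On a
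ball of fixed radius in the new coordinates, $\bar h$ is bounded, and
$\rho_r^{-2}g$ and $\rho_a/\rho_a(z)$ are bounded and uniformly positive. Thus
$$G=\rho_r^{-2}g+q\Big(\frac{d\bar u}{\mu_*\rho_*},\frac{d\bar h}{\mu_*}\Big)\ ,$$
where $q$ is a uniformly positive quadratic form with bounded coefficients.

Next we replace $\bar u$ by the coordinates $\bar u/(\mu_*\rho_*)$. Stretching
coordinates keeps covariant tensors bounded. If $\rho(z)\le r$, then
$\mu_*\asymp1$, and $G$ is now bounded and uniformly positive. If $\rho(z)>r$,
then $|\partial_{\bar x}\bar h|\ge c$ at $z$. In this case we use $\bar h$ in
place of one of the coordinates $\bar x$, and then replace it by
$\bar h/\mu_*$. Again $G$ is bounded and uniformly positive on a ball of fixed
radius. The connection form of $V$ is $O(\rho_*)$ in these charts.

For the fibres we rescale with $\rho_*=\rho(z)$ and use $\bar h$ as a
coordinate. Then $F_y$ is a coordinate plane.
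\end{proof}

\subsection{The reflection}\label{refl}

In this subsection we construct a symmetric model near a point $p\in\Sigma$.

We choose a $g$-orthonormal basis of $\ker df_p$ which diagonalizes the
Hessian. We can assume that the first two eigenvalues are nonzero and have the
same sign. The Morse lemma with parameters, applied to the first two variables,
gives coordinates (\ref{local}) on a ball $U$ centred at $p$ such that
$$h=\alpha_1x_1^2+\alpha_2x_2^2+h_0(u,x_3,\dots,x_{m+1})\ ,\qquad
\alpha_1\alpha_2>0\ .$$
Since the Hessian was diagonal, the vectors $\partial_{x_i}$ are still
orthonormal at $p$.

Let $g'$ be the Euclidean metric of these coordinates, and let
$\rho':=J(p)|\partial_xh|_{g'}$. We define $G'$ by (\ref{G}), using $g',\rho'$
in place of $g,\rho$, and we equip $V_{|U}$ with a trivial connection. The
reflection $R:x_1\mapsto-x_1$ preserves $f$, $g'$ and $\rho'$, and hence $G'$.
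Let $Y:=\{x_1=0\}$.

\begin{lem}\label{model}
\begin{enumerate}
\item In the chart of Lemma \ref{bg} at $z\in U$, the metrics $G$ and $G'$ and
the two connections differ by $O(|z|+r)$ in every $C^l$-norm. The fibre metrics
$\rho^{-2}g$ and $\rho'^{-2}g'$ differ by $O(|z|)$.
\item There is a constant $L$ such that every point near $p$ can be joined to
$Y$ within its fibre by a path whose length is at most $L$, both for $G'$ and
for $\rho'^{-2}g'$.
\end{enumerate}
\end{lem}

\begin{proof}
The components of $g-g'$ in the $x$-directions vanish at $p$. The components
which involve $du$ acquire a factor $\mu_*\rho_*=O(|z|+r)$ from the stretching.
By (\ref{J}), $\rho^2-\rho'^2$ is a quadratic form in $\partial_xh$ whose smooth
coefficients vanish at $p$. This proves the first assertion.

For the second assertion we move along the ellipse
$\alpha_1x_1^2+\alpha_2x_2^2=\mathrm{const}$ and keep the other coordinates
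fixed. The ellipse lies in a fibre and meets $Y$. Along it $\rho'$ changes by a
bounded factor, and its Euclidean length is at most $C\rho'$.
\end{proof}

We now lift $R$ to spinors. The map
$(e_1,\dots,e_n)\mapsto(-dR\,e_1,dR\,e_2,\dots,dR\,e_n)$ is an involution of the
oriented orthonormal frame bundle of $U$. It fixes the frames along $Y$ for
which $e_1$ is the unit normal $\nu$ in the direction of $\partial_{x_1}$. These
frames form a connected set. So the involution has a lift $\tilde R$ to the
spin structure which fixes the spin frames above them. The formula
$${\cal R}[\tilde e,\phi]:=[\tilde R\tilde e,\ii\,c(e_1)\phi]$$
defines a unitary involution on spinors which satisfies
\begin{equation}\label{lift}
{\cal R}D=-D{\cal R}\ ,\qquad({\cal R}\psi)_{|Y}=\ii\,c(\nu)\psi_{|Y}\ .
\end{equation}
The normal framing of the fibres given by $df$ is $R$-invariant, and $\nu$ is
tangent to the fibres. Hence $\tilde R$ restricts to the spin structure of
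$F_y\cap U$, and (\ref{lift}) holds on the fibres as well.

\subsection{The estimate near the critical set}

\begin{prop}\label{apriori}
There are $C,\delta>0$ such that
$$\|\psi\|\le C\big(\|D\psi\|+\|\psi\|_{L^2(\rho\ge\delta)}\big)$$
for all $\psi$ in the domain of $D$. Here $D$ is either $\hat D_y$ for any
$y\in B$, or the Dirac operator $D_G$ of $G_{\epsilon,a}$ for sufficiently small
$\epsilon$ and any $a\in[\epsilon,1]$.
\end{prop}

\begin{proof}
We treat both cases together. First let $D$ be the operator of the symmetric
model at $p\in\Sigma$, and let $\psi$ be smooth with compact support in a small
neighbourhood of $p$. If this neighbourhood and $r$ are small enough, then the
distance from $\supp\psi$ to $\partial U$ exceeds $2L+4$, because
$\rho'_r\le C(|z|+r)$.

We write $\psi=\psi_++\psi_-$ with ${\cal R}\psi_\pm=\pm\psi_\pm$. By
(\ref{lift}) we have $\|D\psi_\pm\|\le\|D\psi\|$, and
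$\ii c(\nu)\psi_\pm=\pm\psi_\pm$ on $Y$. Green's formula on $\{x_1\ge0\}$ gives
$\|\psi_\pm\|^2_{L^2(Y)}\le2\|\psi_\pm\|\,\|D\psi_\pm\|$. Therefore
\begin{equation}\label{green}
\|\psi\|_{L^2(Y)}^2\le4\|\psi\|\,\|D\psi\|\ .
\end{equation}

We claim that for every $\theta>0$ there is $C_\theta$, depending only on $L$
and on the bounds of the geometry, such that for balls centred on $Y$
\begin{equation}\label{ucp}
\|\psi\|^2_{B_{L+1}}\le\theta\|\psi\|^2_{B_{L+2}}
+C_\theta\big(\|D\psi\|^2_{B_{L+2}}+\|\psi\|^2_{Y\cap B_{L+2}}\big)\ .
\end{equation}
Otherwise there is a sequence of balls and of spinors of norm one on $B_{L+2}$
for which the bracket tends to zero, while the left hand side is at least
$\theta$. By bounded geometry a subsequence of the balls converges smoothly.
Since $Y$ is totally geodesic, a disc in $Y$ around the centre converges as
well. By elliptic regularity and Rellich's lemma the spinors subconverge to a
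nonzero harmonic spinor on a connected manifold which vanishes on a piece of a
hypersurface. This contradicts unique continuation (\cite{bw}, Ch.~8).

We sum (\ref{ucp}) over a maximal $1$-separated subset of the points of $Y$
within distance $L$ of $\supp\psi$. By Lemma \ref{model} the smaller balls cover
$\supp\psi$. The larger balls have bounded overlap. Taking $\theta$ small and
using (\ref{green}) we obtain
$\|\psi\|^2\le C(\|D\psi\|^2+\|\psi\|\,\|D\psi\|)$. Together with the elliptic
estimate this yields
\begin{equation}\label{gap0}
\|\psi\|_{H^1}\le C\|D\psi\|\ .
\end{equation}

By Lemma \ref{model} the true operator differs from the model by a first order
operator with coefficients $O(|z|+r)$. After shrinking the neighbourhood of
$p$, (\ref{gap0}) therefore holds for the true operator if $r\le\sqrt\epsilon$
is small.

We cover $\Sigma$ by finitely many such neighbourhoods, and we choose
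subordinate functions $\chi_i$ with $\sum\chi_i^2=1$ near $\Sigma$. Their
gradients have length $O(\rho+r)$ in the metrics under consideration. Hence
$\|\psi\|\le C\|D\psi\|$ for all $\psi$ supported in $\{\rho<2\delta\}$ if
$\delta$ and $\epsilon$ are small. The proposition follows by using a cut-off
function which is equal to one on $\{\rho\le\delta\}$.
\end{proof}

The third condition of admissibility cannot be omitted here. At a saddle point
of a function on a surface, the ends of the singular fibre become half lines,
and $\hat D_y$ has essential spectrum $\R$.

\subsection{Invertibility in the adiabatic limit}\label{invert}

In the situation of Subsection \ref{det}, a perturbation $Q$ acts fibrewise on
the spinors on $M$. This makes sense for each of our metrics, since they all
have the same horizontal distribution and the same conformal structure on the
fibres. We put $\hat Q:=\rho^{1/2}Q\rho^{1/2}$.

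\begin{prop}\label{gap}
Assume either that $Q=0$ and $\ker D_y=0$ for all $y\in B$, or that $Q$ is a
taming as in Subsection \ref{det}. Then there is $c>0$ such that
$T:=D_G+\hat Q$ has no spectrum in $(-c,c)$ for all small $\epsilon$ and all
$a\in[\epsilon,1]$.
\end{prop}

\begin{proof}
Otherwise there are $\epsilon_i\to0$, $a_i$ and unit vectors $\psi_i$ with
$T\psi_i\to0$. We take $\delta$ so small that $Q$ is supported in
$\{\rho\ge\delta\}$.

Fix a large number $l$. We choose functions $\chi_\alpha$ on $B$, supported in
balls of radius $l\epsilon_i$, with $\sum\chi_\alpha^2=1$ and
$\sum|d\chi_\alpha|^2\le C(l\epsilon_i)^{-2}$. Their pull-backs commute with
$\hat Q$ and satisfy $\sum|d(\chi_\alpha\circ f)|_G^2\le Cl^{-2}$. So we can
replace $\psi_i$ by a unit vector which is supported over a single ball, with
centre $y_i$, and satisfies $\|T\psi_i\|\le C/l$. By Proposition \ref{apriori}
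its norm on $\{\rho\ge\delta\}$ is at least $c$.

We pass to a subsequence with $y_i\to y$ and $a_i\to a\in[0,1]$, and we stretch
normal coordinates at $y_i$ by $\epsilon_i^{-1}$. On compact subsets of
$F_y\times\R^b$ the metrics converge to $\rho^{-2}g+\rho_a^{-2}|d\zeta|^2$. The
operators converge to
$$T_\infty=\hat A+\rho_a\sum_j c(e_j)\partial_{\zeta_j}\ .$$
Here $\hat A$ is a sum of copies of $\pm(\hat D_y+\hat Q_y)$, and it
anticommutes with the Clifford multiplications $c(e_j)$ in the base directions.
The supports of the $\psi_i$ are bounded in $\zeta$. By Rellich's lemma a
subsequence converges locally to a spinor $\psi$ with
$$\|\psi\|\le1\ ,\qquad\|T_\infty\psi\|\le C/l\ ,\qquad
\|\psi\|_{L^2(\rho\ge\delta/2)}\ge c\ .$$
We apply the Fourier transform in $\zeta$. There must be a frequency $\omega$
and a spinor $\phi$ on $F_y$ such that
$$\|\phi\|_{L^2(\rho\ge\delta/2)}=1\ ,\qquad\|\phi\|\le C\ ,\qquad
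\|(\hat A+|\omega|\rho_a\Gamma)\phi\|\le C/l\ ,$$
where $\Gamma=\ii c(\omega/|\omega|)$ is a selfadjoint involution anticommuting
with $\hat A$. Since $\mathrm{Re}\langle\hat A\phi,\Gamma\phi\rangle=0$, we get
$|\omega|\int\rho_a|\phi|^2\le C/l$. Thus $|\omega|\le C/l$ and
$\|\hat A\phi\|\le C/l$.

The constants are independent of $l$. As $l\to\infty$, a subsequence of the
points $y$ converges. The spinors $\phi$ subconverge locally to a nonzero
$L^2$-solution of $\hat A\phi=0$ on the limiting fibre. This contradicts the
assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
For $a=\epsilon$ we have
$D_\epsilon=\rho_\epsilon^{-1/2}D_G\rho_\epsilon^{-1/2}$, and $\rho_\epsilon$ is
bounded above. So the first assertion follows from Proposition \ref{gap}.

By (A) it remains to show that the index form is integrable over
$M\times(0,1]$. We use the Grassmann graph construction as in Harvey--Lawson
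\cite{hl}. The manifold $(M,g_\epsilon)$ is the graph of $f$ in a Riemannian
product. Hence its tangent bundle with the Levi-Civita connection is isomorphic
to
$${\cal T}_\epsilon:=\{(X,X')\in TM\oplus f^*TB\mid\epsilon X'=df(X)\}\ ,$$
with the projection of a connection which does not depend on $\epsilon$. In the
coordinates (\ref{local}) we write $X=(X_u,X_x)$ and $X'=(X'_u,X'_b)$. The
equations become
$$\epsilon X'_u=X_u\ ,\qquad
\epsilon\,(X'_b-\partial_uh\cdot X'_u)=\partial_xh\cdot X_x\ .$$
By admissibility, $(\epsilon,\partial_xh)$ are normal coordinates along
$\Sigma\times\{0\}\subset M\times[0,1]$. We divide the last equation by
$|(\epsilon,\partial_xh)|$. It follows that ${\cal T}$ extends as a smooth
subbundle to the compact manifold with corners which is obtained by introducing
polar coordinates along $\Sigma\times\{0\}$. Its characteristic forms are smooth
there, and hence integrable.
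\end{proof}

\section{The determinant line bundle}

From now on we are in the situation of Subsection \ref{det}, and we assume that
$\Sigma\ne\emptyset$. Note that $\rho=|df|$. At each critical point we use the
coordinates of Subsection \ref{refl}. In these coordinates $g-g'=O(|x|)$ and
$\rho\asymp|x|$.

\subsection{Extension over the critical values}\label{extproof}

In this subsection we prove Lemma \ref{ext}. By Proposition \ref{apriori} and
Rellich's lemma, $\ker D_t$ is finite dimensional.

Assume that $Q$ is a perturbation such that $D_{t_0}+Q_{t_0}$ has trivial
kernel. Then
\begin{equation}\label{fibregap}
\|\psi\|\le C\|(\hat D_t+\hat Q_t)\psi\|\qquad\mbox{for $t$ near $t_0$.}
\end{equation}
Otherwise a sequence of unit vectors would converge locally to an element of
the kernel at $t_0$, and this element is nonzero by Proposition \ref{apriori}.

Let $u,u'$ be smooth with compact support in $M\setminus\Sigma$. By
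(\ref{fibregap}) the spinors $(\hat D_t+\hat Q_t)^{-1}u$ are bounded in $L^2$.
Each of their local limits for $t\to t_0$ is the unique $L^2$-solution of the
equation on $F_{t_0}$. Hence
$\langle(\hat D_t+\hat Q_t)^{-1}u,u'\rangle$ is continuous at $t_0$. For two
tamings it follows that
$$\det\big((D_t^++Q_t^+)^{-1}(D_t^++Q_t'^+)\big)$$
is continuous on $S^1$, since it is the determinant of a finite matrix built
from such coefficients. Its inverse is continuous by symmetry. Its phase is
$e_Q/e_{Q'}$.

Assume next that the index at $t_0$ is zero. Let $(\psi_i^\pm)$ be bases of
$\ker D^\pm_{t_0}$. We choose compactly supported $u_i^\pm$ of the same
chirality such that the matrices $(\langle u_i^\pm,\psi_j^\pm\rangle)$ are
invertible, and we put
$$Q:=\sum_i\langle\,\cdot\,,u_i^+\rangle u_i^-+\langle\,\cdot\,,u_i^-\rangle u_i^+\ .$$
Let $(D_{t_0}+Q_{t_0})\psi=0$. Pairing with the $\psi_j^\pm$ and using the
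selfadjointness of $\hat D_{t_0}$, we find that $\psi$ is orthogonal to all
$u_i^\pm$. Then $D_{t_0}\psi=0$, and hence $\psi=0$. By (\ref{fibregap}),
$D_t+Q_t$ has trivial kernel for $t$ near $t_0$. In particular the index
vanishes at the nearby regular values. After adding a constant family, this
argument shows that the index is always locally constant.

If $k=0$, then we cover $S^1$ by finitely many intervals carrying such
perturbations. Let $Q,Q'$ belong to neighbouring intervals, and choose a regular
value in the overlap. There $D^++Q^++z(Q'^+-Q^+)$ is invertible for all but
finitely many $z\in\mathbb C$. We join $0$ to $1$ by a path which avoids these
points, and we run through this path in a short interval of $t$. This gives a
taming. \qed

\subsection{Cylindrical metrics}\label{cyl}

In this subsection we reduce Theorem \ref{main} to a statement about metrics of
bounded geometry.

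Adding the constant family $Z\times S^1$ changes neither side of the holonomy
formula, since its $\tau$-invariant is $(-1)^k$. So we assume that $k=0$, and we
fix a taming $Q$. For the second part of the theorem we take $Q=0$. Let $a$ be
so small that $Q$ is supported in $\{\rho>4a\}$ and that $\{\rho\le4a\}$ lies
well inside the coordinate balls. We define
$$g^a:=\frac{\rho_a^2}{\rho^2}\,g\ ,\qquad
H_\epsilon:=\rho_a^2\,G_{\epsilon,a}=\frac{\rho_a^2}{\rho_r^2}\,g+\epsilon^{-2}df^2\ .$$
The metric $g^a$ agrees with $g$ on $\{\rho\ge2a\}$ and is asymptotically
cylindrical at the critical points. Let $\hat\eta_Q^a$ be the form
(\ref{etaform}) for the vertical metric $g^a$.

Near the critical points we use the interpolation
$g_\sigma:=(1-\sigma)g'+\sigma g$, $\sigma\in[0,1]$, together with
$\rho=|df|_{g_\sigma}$ and the linear interpolation of the connections on $V$.
In the charts of Lemma \ref{bg}, the $\sigma$-derivatives of the data derived
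from these are $O(\rho_r)$.

\begin{lem}\label{E1}
We have $\xi(D_{H_\epsilon})-\xi(D_\epsilon)\equiv O(a)$ modulo $\Z$, uniformly
in $\epsilon\le a$. If $Q=0$ and $\epsilon$ is small, then this holds in $\R$.
\end{lem}

\begin{proof}
By (B) we must compare $G_{\epsilon,\epsilon}$ with $G_{\epsilon,a}$. By (A) the
difference is
$$\int_\epsilon^a\frac{da'}{a'}\int_M\Theta\ ,$$
and by Proposition \ref{gap} this holds in $\R$ if $Q=0$. Here $\Theta$ is an
$n$-form which depends naturally and locally on $G=G_{\epsilon,a'}$, on
$\nabla^V$, and linearly on $\dot G:=a'\partial_{a'}G$. The tensor $\dot G$ is
bounded in the charts of Lemma \ref{bg} and supported in $\{\rho\le2a'\}$.

For $\sigma=0$ the form $\Theta$ is invariant under $R$. Since $R$ reverses the
orientation, its integral vanishes. We claim that
\begin{equation}\label{theta}
|\partial_\sigma\Theta|\le C\rho_r\,\mu\,\vol_G\asymp\rho_r^{1-n}\vol_g\ .
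\end{equation}
The form $\partial_\sigma\Theta$ is linear in the $\sigma$-derivatives of the
data. This gives the factor $\rho_r$, and proves the claim where $\rho\le r$.

At the other points we use the chart with the coordinate $S=\bar h/\mu_*$ and
further coordinates $\bar y$. Consider the data, and their $\sigma$-derivatives
divided by $\rho_*$. Each of these tensors is the pull-back of a bounded tensor
under $(\bar y,S)\mapsto(\bar y,\mu_*S)$, plus possibly a term
$N(\bar y,\mu_*S)\,dS^2$ with bounded $N$. We regard $\mu_*$ in this description
as a free parameter. For $\mu_*=0$ all the tensors are invariant under
$S\mapsto-S$, so a natural $n$-form vanishes at the origin. This gives the
factor $\mu$ in (\ref{theta}).

It follows that $|\int_M\Theta|\le Ca'$, and we integrate over $a'$.
\end{proof}

\begin{lem}\label{E2}
We have $\int_{S^1}|\hat\eta_Q^a-\hat\eta_Q|\le Ca$.
\end{lem}

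\begin{proof}
We consider the family with vertical metrics $g^{a'}$, parametrized by the
regular values $t$ and by $a'\in(0,a]$. On a given regular fibre $g^{a'}=g$ for
small $a'$.

By (B) the derivative of $A=D_t+Q_t$ with respect to $a'$ has the form
$NA+AN$, where the function $N$ vanishes on the support of $Q$. Since $A$ is
odd, $\Str(A(NA+AN)e^{-vA^2})=0$. So the $\eta$-form has no $da'$-component. By
the curvature formula
$$\hat\eta^a_Q-\hat\eta_Q=\pm\int_0^a\frac{da'}{a'}\int_{M/S^1}\Theta^v\ ,$$
where $\Theta^v$ is the $n$-form on $M\setminus\Sigma$ obtained by inserting
$a'\partial_{a'}$ into $\hat A(\nabla^{T^v})\ch(\nabla^V)$.

The form $\Theta^v$ is supported in $\{\rho\le2a'\}$. It does not change if the
vertical metric or the base coordinate is multiplied by a constant. We rescale
at $z$ by $\rho(z)$ as in Lemma \ref{bg}, and divide the vertical metric by
$\rho_{a'}(z)^2$. Then all data are bounded, and their $\sigma$-derivatives are
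$O(\rho)$. Hence $|\partial_\sigma\Theta^v|\le C\rho^{1-n}\vol_g$. For
$\sigma=0$ the fibre integrals of $\Theta^v$ vanish, because $R$ reverses the
orientation of each fibre. So the fibre integral of $\Theta^v$ has $L^1$-norm at
most $Ca'$.
\end{proof}

\begin{prop}\label{limit}
For fixed $a$ the improper integrals of $\hat\eta^a_Q$ converge on both sides of
each critical value, and
$$\lim_{\epsilon\to0}\xi(D_{H_\epsilon})\equiv\int_{S^1}\hat\eta_Q^a\quad
\mbox{modulo }\Z\ .$$
If $Q=0$, then the integral converges absolutely, and the equation holds in
$\R$.
\end{prop}

We prove this proposition in Section \ref{adia}. Together with Lemma \ref{E2} it
gives the convergence assertions for $\hat\eta_Q$. By (\ref{etaform}) the
parallel transport extends across the critical values, and the holonomy is
$\exp(2\pi\ii\int\hat\eta_Q)$. By Lemmas \ref{E1} and \ref{E2}, every limit
point of $\xi(D_\epsilon)-\int\hat\eta_Q$ is $O(a)$. This holds in $\R/\Z$ in
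general, and in $\R$ if $Q=0$. Since $a$ can be taken arbitrarily small, Theorem
\ref{main} follows. \qed

\section{Adiabatic limit of $\eta$-invariants}\label{adia}

In this section we prove Proposition \ref{limit}. Constants may depend on $a$.
The exponent $N$ is arbitrarily large, and constants may depend on it as well.
We write $D:=D_{H_\epsilon}$. The metrics $H_\epsilon$ have uniformly bounded
geometry, and $D+Q=\rho_a^{-1/2}(D_G+\hat Q)\rho_a^{-1/2}$. By Proposition
\ref{gap} and (\ref{fibregap}) there is $\lambda_0>0$ such that, for small
$\epsilon$, neither $D+Q$ nor the perturbed fibre operators of $g^a$ have
spectrum in $[-2\lambda_0,2\lambda_0]$.

\subsection{A local density}

Let $\varphi$ be a smooth odd function which is equal to $\sign$ outside
$[-\lambda_0,\lambda_0]$. We use the error function
$\erf(\lambda)=\pi^{-1/2}\int_0^1\lambda e^{-v\lambda^2}v^{-1/2}dv$. For
$z\in M$ we define
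\begin{eqnarray*}
E(z)&:=&\frac1{\sqrt\pi}\int_0^1\tr\,[De^{-vD^2}](z,z)\frac{dv}{\sqrt v}
+\int_0^1\tr\,[Q\erf'(D+\theta Q)](z,z)\,d\theta\\
&&+\ \tr\,[(\varphi-\erf)(D+Q)](z,z)\ .
\end{eqnarray*}
Then
\begin{equation}\label{xiE}
\xi(D)\equiv\frac12\int_ME\,\vol_{H_\epsilon}\quad\mbox{modulo }\Z\ ,
\end{equation}
with equality in $\R$ if $Q=0$. Indeed, put $\sign(0):=1$. Then $2\xi(D)$ is the
integral of the first term plus $\Tr(\sign-\erf)(D)$. The function
$\theta\mapsto\Tr(\sign-\erf)(D+\theta Q)$ jumps by even integers, and otherwise
has the derivative $-\Tr\,Q\erf'(D+\theta Q)$. At $\theta=1$ we can replace
$\sign$ by $\varphi$.

We decompose $E$ using finite propagation speed, following
Cheeger--Gromov--Taylor \cite{cgt}. Near the critical points let
$$w:=\max\Big\{0,\ \log\frac{a}{\max\{\rho',r\}}\Big\}\ ,$$
and extend $w$ by zero. This function is $R$-invariant, has bounded gradient,
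and vanishes near the support of $Q$. We have $\mu\asymp\epsilon e^{2w}$. We
define the boxes
$$K_j(z):=\{z'\in M\mid|f(z')-f(z)|\le\epsilon j\ ,\ |w(z')-w(z)|\le j\}\ .$$
By the data on a box we mean the metric, the connection on $V$, and $Q$.
Variations of the data are measured in $C^l$ for a fixed large $l$. Variations
of $Q$ are measured by the operator norms on the Sobolev spaces of order between
$-l$ and $l$.

\begin{lem}\label{locality}
There is a decomposition $E=\sum_{j\ge1}E_j$ such that $E_j(z)$ is determined by
the data on $K_j(z)$, and $|E_j(z)|\le Cj^{-N}$. Suppose that these data depend
on two parameters, possibly equal, with uniformly bounded geometry. If their
first derivatives are bounded by $m_1$ and $m_2$, and the mixed derivative by
$m_1m_2$, then
$$|\partial_1E_j(z)|\le Cj^{-N}m_1\ ,\qquad
|\partial_1\partial_2E_j(z)|\le Cj^{-N}m_1m_2\ .$$
The function $E_j$ is odd under any reflection whose lift anticommutes with $D$
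and $Q$.
\end{lem}

\begin{proof}
We cut the Fourier transforms of $\erf$, $\erf'$ and $\varphi-\erf$ by an even
partition of unity. Its $j$-th member is supported where the absolute value of
the variable lies between $c(j-2)$ and $cj$, with $c$ small, and the first
member is equal to one near zero. This defines $E_j$. All pieces $\chi_j$,
except the first piece of $\erf$, are Schwartz functions with seminorms
$O(j^{-N})$. They have the parity of the original functions, which gives the
last assertion.

Let $T=D+\theta Q$. The functions $f/\epsilon$ and $w$ have bounded gradient and
commute with $Q$. By the energy estimate, waves for $T$ which start near $z$ stay
in $K_j(z)$ up to time $cj$.

Let ${\cal P}$ be a parametrix of $D$ supported close to the diagonal. Both
${\cal P}$ and $1-T{\cal P}$ gain one derivative. Iterating the identity
$1=T{\cal P}+(1-T{\cal P})$, we write a delta section at $z$ as a finite sum
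$\sum T^iu_i$. The $u_i$ are bounded in a high Sobolev space and depend smoothly
on the data. Then
$$\chi_j(T)\delta_z=\sum_i\frac1{2\pi}\int\widehat{\lambda^i\chi_j}(v)\,
e^{\ii vT}u_i\,dv\ .$$
The wave group commutes with $T$, so it is bounded on Sobolev spaces uniformly
in time. By Duhamel's formula each parameter derivative costs one Sobolev
derivative, a factor $Cj$, and the size of the variation. The Sobolev embedding
theorem gives the estimates.

It remains to treat the first piece $\chi_1$ of $\erf$. By (C) its contribution
is $\lim_{v\to0}\tr\,[\chi_1(D)e^{-vD^2}](z,z)$. This depends only on the data
in one chart at $z$, and we extend these data to $\R^n$ with bounded geometry.
The function $\chi_1-\erf$ is a Schwartz function and is treated as above. For
$\erf$ itself we use the small time expansion of the heat kernel. It can be
differentiated with respect to parameters (\cite{bgv}, Ch.~2.7), and its singular
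terms vanish identically by (C).
\end{proof}

\subsection{The first order term}

Let $t$ be a regular value and $F:=F_t$. We identify the nearby fibres with $F$
by the horizontal flow. On the cylinder $F\times\R$ with coordinate $s$ we
consider the data
\begin{equation}\label{slow}
g^a_{t+\lambda s}+ds^2\ ,\qquad\nabla^V_{t+\lambda s}\ ,\qquad Q_{t+\lambda s}\ .
\end{equation}
On each box they are defined for small $\lambda$. For $\lambda=0$ the function
$E_j$ vanishes at $s=0$, by the reflection $s\mapsto-s$. For $z\in F$ let
$\ell_j(z)$ be the derivative of $E_j(z,0)$ at $\lambda=0$. It does not depend on
$\epsilon$.

The horizontal lift of $\partial_t$ has $g^a$-length $\rho_a/\rho^2$, and its
derivatives satisfy the same bound. So Lemma \ref{locality} gives
\begin{equation}\label{ell}
|\ell_j(z)|\le Cj^{-N}\max\{e^{2w(z')}\mid z'\in F\ ,\ |w(z')-w(z)|\le2j\}\ ,
\end{equation}
where $w$ is taken with $r=0$. We define
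$$\beta(t):=\frac12\sum_j\int_F\ell_j\,\vol_{g^a}\ ,\qquad
\mu_j(z):=\max_{K_{2j}(z)}\mu\ .$$

\begin{lem}\label{taylor}
We have $|E_j(z)|\le Cj^{-N}\mu_j(z)$ for all $z\in M$. If $\rho\ge4r$ on the
fibre through $z$, then
$$|E_j(z)-\epsilon\ell_j(z)|\le Cj^{-N}\mu_j(z)^2\ .$$
\end{lem}

\begin{proof}
Let $c_0$ be a small constant. If $j\mu_j(z)\ge c_0$, then both assertions
follow from $|E_j|\le Cj^{-N}$ and (\ref{ell}).

Otherwise $\rho>4r$ on $K_{2j}(z)$. The horizontal lift of $\epsilon\partial_t$
has $g^a$-length $\mu$, so its flow moves points by at most $c_0$ up to time $j$.
In the resulting coordinates the data on $K_j(z)$ are those of (\ref{slow}) for
$\lambda=\epsilon$, with the additional term $\mu^2ds^2$ in the metric. Removing
this term changes $E_j(z)$ by $O(j^{-N}\mu_j^2)$. The first two derivatives of
(\ref{slow}) with respect to $\lambda/\epsilon\in[0,1]$ are $O(j\mu_j)$ and
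$O(j^2\mu_j^2)$. We conclude by Lemma \ref{locality} and Taylor's formula.
\end{proof}

\begin{lem}\label{ident}
Over the regular values $\hat\eta_Q^a=\beta\,dt+dP$, where $P$ is a continuous
function on $S^1$. If $Q=0$, then $P=0$.
\end{lem}

\begin{proof}
Let $A_\theta$ be the fibre operator of $g^a$ plus $\theta Q_t$. We put
\begin{eqnarray*}
\omega_\theta(v)&:=&\Str\big(A_\theta\dot A_\theta e^{-vA_\theta^2}\big)\ ,\qquad
\omega'_\theta(v)\ :=\ \Str\big(A_\theta Qe^{-vA_\theta^2}\big)\ ,\\
\Omega_\theta(v)&:=&\int_0^v\Str\big(Qe^{-v'A_\theta^2}\dot A_\theta
e^{-(v-v')A_\theta^2}\big)\,dv'\ .
\end{eqnarray*}
The operator of (\ref{slow}) is $T=-\ii\gamma\partial_s+A_\theta(t+\lambda s)$.
Therefore
$$T^2=-\partial_s^2+A_\theta^2
+\lambda\big(s(A_\theta\dot A_\theta+\dot A_\theta A_\theta)
-\ii\gamma\dot A_\theta\big)+O(\lambda^2)\ .$$
We apply Duhamel's formula and take the trace over the fibre at $s=0$. The first
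term in the bracket does not contribute. Against $A_\theta$ or $Q$ it gives the
trace of an odd operator, and against $\gamma\partial_s$ it gives the supertrace
of a supercommutator. The second term yields
\begin{equation}\label{duhamel}
\partial_\lambda\Tr_F\big(Te^{-vT^2}\big)=\frac{\sqrt v}{2\ii\sqrt\pi}\,
\omega_\theta(v)\ ,\qquad
\partial_\lambda\Tr_F\big(Qe^{-T^2}\big)=\frac{1}{2\ii\sqrt\pi}\,\Omega_\theta(1)
\end{equation}
at $\lambda=0$. On the spectrum of the operator with $\theta=1$, the function
$\varphi-\erf$ is given by the integral defining $\erf$, taken over
$[1,\infty)$. We obtain
\begin{equation}\label{beta}
4\pi\ii\,\beta=\int_0^1\omega_0(v)\,dv+2\int_0^1\Omega_\theta(1)\,d\theta
+\int_1^\infty\omega_1(v)\,dv\ .
\end{equation}

In order to justify this computation, we replace $s$ in (\ref{slow}) by
$l\chi(s/l)$, where $\chi$ is odd, has compact support, and is the identity near
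zero. For small $\lambda$ we get data of bounded geometry on the whole cylinder,
and the spectral gap for $\theta=1$ persists. So we can differentiate under the
integral signs. The Duhamel integrands in (\ref{duhamel}) are multiplied by
Gaussian averages of $\chi'(s/l)$, which are bounded and tend to one as
$l\to\infty$. The derivative of $E_j$ is equal to $\ell_j$ for $j\le cl$, and it
is $O(j^{-N})$ uniformly in $l$. So (\ref{beta}) follows in the limit
$l\to\infty$.

The two form component of the Chern form of the superconnection
$\nabla+\sqrt v\,A_\theta$ is closed in the variables $(t,\theta,v)$. This is the
identity
$$\partial_\theta\omega_\theta-\partial_t\omega'_\theta=2\,\partial_v\Omega_\theta\ .$$
Since $Q$ is smoothing, $\Omega_\theta(v)\to0$ as $v\to0$. We integrate over
$v,\theta\in[0,1]$ and compare (\ref{beta}) with (\ref{etaform}). This gives the
asserted formula with
$$P:=\frac1{4\pi\ii}\int_0^1\!\!\int_0^1\omega'_\theta(v)\,dv\,d\theta\ .$$
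The inner integral is a finite sum of terms
$\langle\chi_0(A_\theta)u,u'\rangle$, where $u,u'$ have compact support in
$M\setminus\Sigma$ and $\chi_0(\lambda)=(1-e^{-\lambda^2})/\lambda$. The Fourier
transform of $\chi_0$ is integrable. If we truncate it, then by finite
propagation speed only a compact subset of $M\setminus\Sigma$ enters, and we get
a continuous function of $t\in S^1$. So $P$ is a uniform limit of continuous
functions.
\end{proof}

\subsection{Integrability}

Let $|t|$ denote the distance from $t$ to the set of critical values, and put
$W:=\frac12\log(1/|t|)$. On $F_t$ we have $\rho^2\ge c|t|$, and hence
$w\le W+C$. The sets $F_t\cap\{i\le w\le i+1\}$ have uniformly bounded
$g^a$-volume, since each is covered by a bounded number of rescaled charts. The
estimate (\ref{ell}) alone gives only $\beta=O(|t|^{-1})$. The reflection
improves this.

\begin{lem}\label{L1}
For small $|t|$ we have $|\beta(t)|\le C|t|^{-1}W^{-2}$. In particular $\beta$ is
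integrable.
\end{lem}

\begin{proof}
The fibre has volume $O(W)$, and $|t|^{-1}=e^{2W}$. We split the sum defining
$\beta$ into three parts.

By (\ref{ell}) the terms with $j\ge W/12$ contribute $O(W^{2-N}e^{2W})$.

If $j<W/12$ and $w(z)\le W/2$, then (\ref{ell}) gives
$|\ell_j(z)|\le Cj^{-N}e^{4W/3}$.

If $j<W/12$ and $w(z)>W/2$, then $w>W/3$ on the box. So the box lies within
$g$-distance $Ce^{-W/3}$ of $\Sigma$, and $Q$ vanishes on it. We use the
interpolation $g_\sigma$. The $\sigma$-derivative of the data (\ref{slow}) is
$O(e^{-W/3})$, the $\lambda$-derivative is $O(je^{2W})$, and the mixed derivative
is bounded by the product of these. By Lemma \ref{locality}, $\ell_j\vol$ differs
from its value for $\sigma=0$ by $O(j^{-N}e^{5W/3})\vol$. For $\sigma=0$ the
function $\ell_j$ is odd under $R$. So its integral over the invariant set
$F_t\cap\{w>W/2\}$ vanishes.
\end{proof}

\subsection{Completion of the proof}

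By (\ref{xiE}) and Lemmas \ref{ident} and \ref{L1}, it remains to show that
\begin{equation}\label{goal}
\lim_{\epsilon\to0}\int_ME\,\vol_{H_\epsilon}=2\int_{S^1}\beta\,dt\ .
\end{equation}
We put $s:=|t|/\epsilon$ and fix a large number $S$.

We first consider the part of $M$ where $s\ge S$. There $\rho\ge4r$ and
$\vol_{H_\epsilon}=\sqrt{1+\mu^2}\,\vol_{g^a}\,dt/\epsilon$. On $F_t$ we have
$\mu\le Cs^{-1}e^{-2(W-w)}$, and therefore
$$\mu_j\le\frac Cs\,\min\big\{e^{4j-2(W-w)},\ j\big\}\ .$$
For the second entry of the minimum, note that $\mu\le C$ everywhere, and that
for $j\le s/4$ the box $K_{2j}$ lies over points at distance at least $|t|/2$
from the critical values. Summing over the sets $\{i\le w\le i+1\}$ we get
$\int_{F_t}\mu_j^2\le Cj^3s^{-2}$. By Lemma \ref{taylor}
$$\Big|\int_{F_t}E\sqrt{1+\mu^2}\,\vol_{g^a}-2\epsilon\beta(t)\Big|\le Cs^{-2}\ .$$
Hence this part of $M$ contributes $2\int_{|t|\ge S\epsilon}\beta\,dt+O(1/S)$.

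We claim that for fixed $S$ the contribution of $\{s\le S\}$ tends to zero with
$\epsilon$. The sets $\{s\le S,\ i\le w\le i+1\}$ have volume $O(S)$. Since
$\mu_j\le C\min\{1,\mu e^{4j}\}$ and $\mu\asymp(r/\rho_r)^2$, Lemma \ref{taylor}
gives
$$|E|\le C\big(1+\log(\rho_r/r)\big)^{-2}\ .$$
For large $l$ let $X_l$ be the part of $\{s\le S\}$ near $\Sigma$ where
$\rho'\le lr$. Its complement in $\{s\le S\}$ contributes $O(S/\log l)$,
uniformly for small $\epsilon$.

The set $X_l$ is $R$-invariant, and its volume is bounded independently of
$\epsilon$. For fixed $j$ and $l$, the data on the boxes $K_j(z)$, $z\in X_l$,
differ from the symmetric data by $O(r)$. For the symmetric data $E_j$ is odd
under $R$. By Lemma \ref{locality} the integral of $E_j$ over $X_l$ tends to zero
as $\epsilon\to0$. Since $|E_j|\le Cj^{-N}$, the same holds for $E$. Letting
$l\to\infty$ proves the claim.

Finally we let $S\to\infty$ and use the integrability of $\beta$. This proves
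(\ref{goal}) and Proposition \ref{limit}, and it completes the proof of Theorem
\ref{main}. \qed

\end{document}
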